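\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[The disconnection time of a discrete cylinder]{A Short Proof of the
Lower Bound on the Disconnection Time of a Discrete Cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{60J10, 60K35, 82C41}
\keywords{disconnection time, random walk, discrete cylinders}

\begin{abstract}
Let $T_N$ be the time at which the trace of simple random walk first
disconnects the cylinder $(\Z/N\Z)^d\times\Z$. Dembo and Sznitman proved that
the laws of $N^{2d}/T_N$ are tight in high dimension. We give a short and
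elementary proof, valid for every $d\ge4$. One supermartingale and one union
bound take the place of the excursion decompositions and couplings of the
earlier proofs.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

This note is concerned with the number of steps a random walk needs in order to
cut a discrete cylinder in two. Dembo and Sznitman \cite{DS08} showed that in
high dimension this number is at least of the order of the square of the
cardinality of the base. Our purpose is to give a simpler proof of their
theorem.

We begin with the model. The cylinder is the graph
\begin{equation}\label{0.1}
E=(\Z/N\Z)^d\times\Z ,
\end{equation}
with nearest neighbor edges. Let $(X_n)_{n\ge0}$ be simple random walk on $E$,
let $P_0$ and $E_0$ be its law and expectation when it starts at the origin, and
write $X_{[0,n]}=\{X_0,\dots,X_n\}$. A finite set $S$ \emph{disconnects} $E$
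when, for all large $M$, no path in $E\setminus S$ joins
$(\Z/N\Z)^d\times(-\infty,-M]$ to $(\Z/N\Z)^d\times[M,\infty)$. The
disconnection time is
\begin{equation}\label{0.2}
T_N=\inf\{n\ge0;\ X_{[0,n]}\text{ disconnects }E\}.
\end{equation}

It was shown in \cite{DS06} that $T_N=N^{2d+o(1)}$ in probability. The main
theorem of \cite{DS08} states that the laws of $N^{2d}/T_N$ are tight, that is,
\begin{equation}\label{0.3}
\lim_{\gamma\to0}\ \liminf_N\ P_0[T_N\ge\gamma N^{2d}]=1,
\end{equation}
provided that
\begin{equation}\label{0.4}
7\Big(\frac{2}{d+1}+\Big(1-\frac{2}{d+1}\Big)\,q(d-1)\Big)<1 ,
\end{equation}
where $q(\nu)$ is the return probability of simple random walk on $\Z^\nu$.
Condition \eqref{0.4} forces $d\ge14$, and numerically it amounts to $d\ge17$,
cf.~\cite{DS08}. The theorem of \cite{DS08} is therefore contained in the
following statement.

\begin{theorem}\label{theo}
Let $d\ge4$. There is a constant $c$ such that for all $\gamma>0$,
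\begin{equation}\label{0.5}
\limsup_N\ P_0[T_N<\gamma N^{2d}]\le c\,\gamma^{1/3}.
\end{equation}
In particular \eqref{0.3} holds.
\end{theorem}

The contribution of this note is the proof, since stronger results are known.
Sznitman \cite{Sz09b} extended \eqref{0.3} to all $d\ge2$, and proved a matching
upper bound in \cite{Sz09a}. Li, Liu and Wang \cite{LLW} identified the limit
law of $T_N/N^{2d}$, using the sharpness of the phase transition of random
interlacements \cite{DGRST}.

All these lower bounds start from a decomposition of the walk into excursions.
In \cite{DS08} the excursions are shown to leave many vacant segments, by an
adaptation of \cite{BS}. The segments are then glued into giant components, and
the excursions are counted by means of a strong approximation of local times.
In \cite{Sz09b} the excursions are coupled, in several stages, with random
interlacements, and a percolation estimate of \cite{SS} is applied. R\'ath
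\cite{Ra} found a short proof of such an estimate, but the coupling is still
needed to transfer it to the cylinder. None of these results is used below.
Apart from textbook inequalities, we only quote planar duality.

\medskip
Let us describe the argument. A disconnecting trace contains a path of $N$
sites, with diagonal steps allowed, in a fixed vertical strip. We show that such
a path is unlikely as long as no level of the cylinder has received more than a
small multiple of $N^d$ visits. Two observations make this short.

The first is that the Green potential of a subset $A$ of the strip, truncated at
time $N^2$, solves the Poisson equation up to an error that is controlled by the
height of the walk alone. The potential is bounded when $d\ge4$. It thus gives a
single supermartingale, which runs over the whole time interval and bounds the
number of visits to $A$, see Proposition \ref{prop}.

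The second is that the exponential rate in this bound need not be large. We
record only every $\ell$-th site of the path, and take for $A$ the union of the
squares of radius $\ell$ around the recorded sites. Each square can be placed in
at most $9\ell^2$ ways, and accounts for $\ell$ visited sites. For large $\ell$
any positive rate wins, so that no condition like \eqref{0.4} appears.

Several ingredients come from earlier work. The combination of a planar Peierls
argument with an exponential bound, based on the transience of the motion
transversal to the plane, is from \cite{BS} and \cite{DS08}. The reduction to
one long planar path is in \cite[Lemma 7.4]{Sz09b}, and the maximal local time
of the height governs the bounds of \cite{DS08,Sz09b,LLW}. Supermartingales of
Feynman--Kac type are a standard tool for occupation times, cf.~\cite{DV}, and
so is the covering of a connected set by a chain of boxes, cf.~\cite{CGGK}. The
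branching structure of upcrossings, used in Lemma \ref{lem}, goes back to Harris
\cite{Ha} and Knight \cite{Kn}.

\medskip
Section 1 contains the exponential bound and an estimate on the local time of
the height. In Section 2 we carry out the union bound and prove Theorem
\ref{theo}. The constants $c$, $K$, $\ell$ and $u_0$ depend only on $d$.

\section{Preparation}

This section provides the two probabilistic estimates that enter the proof of
Theorem \ref{theo}. From now on $d\ge4$ and $N\ge3$. We write
$x=(x^1,\dots,x^{d+1})$ for a point of $E$, and $Z_n=X_n^{d+1}$ for the height
of the walk. For $n\ge1$ and $z\in\Z$ we set
\begin{equation}\label{1.1}
L_n(z)=\sum_{j=0}^{n-1}1\{Z_j=z\},\qquad L_n^*=\max_{z\in\Z}L_n(z).
\end{equation}
We will work in the vertical strip
\begin{equation}\label{1.2}
F=\{x\in E;\ x^2=\dots=x^d=0\},
\end{equation}
and use the constant
\begin{equation}\label{1.3}
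K=(d+1)\int_0^\infty\min\big(1,2/\sqrt t\,\big)^{d-1}\,dt ,
\end{equation}
which is finite because $d\ge4$. The main step is the following bound.

\begin{proposition}\label{prop}
For any finite $A\subseteq F$, any $n\ge1$ and any $s,u>0$,
\begin{equation}\label{1.4}
P_0\big[\,|A\cap X_{[0,n-1]}|\ge s,\ L_n^*\le uN^d\,\big]
\le2\exp\Big\{-\frac{s-2^{d+1}u\,|A|}{2K}\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $Q$ be the transition operator of $X$, acting on bounded functions, and let
$S_t=\exp\{t(d+1)(Q-I)\}$. This is the semigroup of a continuous time walk on
$E$ whose coordinates are independent simple random walks with jump rate $1$.
Its kernel is
\[
S_t(x,y)=b_t(y^{d+1}-x^{d+1})\prod_{i=1}^d a_t(y^i-x^i),
\]
where $a_t$ and $b_t$ are the laws at time $t$ of the rate $1$ walks on $\Z/N\Z$
and on $\Z$, started at $0$. Since $1-\cos\theta\ge2\theta^2/\pi^2$ for
$|\theta|\le\pi$, Fourier inversion shows that for $0<t\le N^2$ and
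$v\in\Z/N\Z$,
\begin{equation}\label{1.5}
a_t(v)\le\frac1N\sum_{\xi\in\Z}e^{-8t\xi^2/N^2}
\le\frac1N+\sqrt{\frac{\pi}{8t}}\le\frac{2}{\sqrt t}\,.
\end{equation}

We introduce the non-negative functions
\begin{equation}\label{1.6}
h=(d+1)\int_0^{N^2}S_t1_A\,dt,\qquad r=S_{N^2}1_A .
\end{equation}
The coordinates $2,\dots,d$ vanish on $A$, so \eqref{1.5} gives
$S_t1_A\le\min(1,2/\sqrt t\,)^{d-1}$ for $0<t\le N^2$. Moreover
$(d+1)(Q-I)S_t=\frac{d}{dt}S_t$. Hence
\begin{equation}\label{1.7}
0\le h\le K,\qquad Qh-h=r-1_A .
\end{equation}
By \eqref{1.5} with $t=N^2$ we also have
$r(x)\le(2/N)^d\sum_{y\in A}b_{N^2}(y^{d+1}-x^{d+1})$. As $b_{N^2}$ has total
mass $1$, it follows that
\begin{equation}\label{1.8}
\sum_{j=0}^{n-1}r(X_j)\le\Big(\frac2N\Big)^d\sum_{y\in A}\,\sum_{z\in\Z}
b_{N^2}(y^{d+1}-z)\,L_n(z)\le\Big(\frac2N\Big)^d\,|A|\,L_n^* .
\end{equation}

Now set $f=K+h$ and $V=(1_A-2r)/(2K)$. By \eqref{1.7} we have $K\le f\le2K$ and
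\[
\frac{Qf}{f}=1+\frac rf-\frac{1_A}{f}\le1+\frac rK-\frac{1_A}{2K}=1-V\le e^{-V}.
\]
Therefore $f(X_n)\exp\{\sum_{j<n}V(X_j)\}$, $n\ge0$, is a supermartingale. Using
$K\le f\le2K$ once more, we obtain
\begin{equation}\label{1.9}
E_0\Big[\exp\Big\{\sum_{j=0}^{n-1}V(X_j)\Big\}\Big]\le2 .
\end{equation}
On the event in \eqref{1.4} the walk visits $A$ at least $s$ times before time
$n$. By \eqref{1.8}, the sum in \eqref{1.9} is then at least
$(s-2^{d+1}u|A|)/(2K)$, and Markov's inequality yields \eqref{1.4}.
\end{proof}

We also need the classical fact that $L_n^*$ is at most of order $\sqrt n$. We
include a proof, in the form that we will use.

\begin{lemma}\label{lem}
For all integers $n,m,R\ge1$,
\begin{equation}\label{1.10}
P_0\big[L_n^*\ge4(d+1)m\big]\le\frac{n}{R^2}+\frac Rm+2n\,e^{-m/4}.
\end{equation}
\end{lemma}

\begin{proof}
The steps of $Z$ are i.i.d., equal to $1$ or $-1$ with probability $1/(2d+2)$
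each, and to $0$ otherwise. We may thus construct $Z$ by attaching to each
$z\in\Z$ an independent list of i.i.d.\ steps with this law, the $i$-th entry
being used on the $i$-th visit to $z$. Let $H$ be the first time $Z$ hits $R$.
It is a.s.\ finite, and Kolmogorov's inequality gives $P_0[H<n]\le n/R^2$.

For $z<R$, let $U_z$ and $D_z$ count the steps made up to time $H$ from $z$ to
$z+1$ and from $z$ to $z-1$, respectively. Comparing the crossings of an edge in
the two directions, we see that
\[
U_{R-1}=1,\qquad U_{z-1}=D_z+1\{z\ge1\}.
\]
The last of the steps from $z$, if there is any, goes up. So $D_z$ is the number
of entries $-1$ that precede the $U_z$-th entry $1$ in the list at $z$, with
$D_z=0$ when $U_z=0$. By downward induction, $U_z$ is measurable with respect to
the $\sigma$-algebra $\cG_z$ generated by the lists strictly above $z$. The mean
number of entries $-1$ before the first entry $1$ of a list is one, and
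therefore
\[
E_0[U_{z-1}\mid\cG_z]=U_z+1\{z\ge1\}.
\]
Thus $U_{R-1},U_{R-2},\dots$ is a non-negative submartingale with means at most
$R$. Doob's inequality gives $P_0[\sup_zU_z\ge m]\le R/m$.

Suppose finally that $H\ge n$, $\sup_zU_z<m$ and $L_n^*\ge4(d+1)m$. Then for
some $z$ with $|z|<n$, the first $4(d+1)m$ entries of the list at $z$ contain
fewer than $m$ ones. For a given $z$ this number of ones is binomial with mean
$2m$, so by Chernoff's bound it is less than $m$ with probability at most
$e^{-m/4}$. Summing over $z$ we obtain the last term of \eqref{1.10}.
\end{proof}

We close this section by recalling planar duality, see \cite[Chapter 2]{Ke} or
\cite[Chapter 5]{BR}. A \emph{$\star$-path} in $\Z^2$ is a sequence of sites in
which consecutive sites are at $|\cdot|_\infty$-distance $1$. For any subset $S$
of a finite rectangle of $\Z^2$,
\begin{equation}\label{1.11}
\parbox{0.82\textwidth}{either a nearest neighbor path in the rectangle joins
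its bottom and top sides and avoids $S$, or a self-avoiding $\star$-path in $S$
joins its left and right sides.}
\end{equation}

\section{Denouement}

It remains to cover the path supplied by \eqref{1.11} with a chain of squares,
and to apply Proposition \ref{prop} to each possible chain.

\begin{proof}[Proof of Theorem \ref{theo}]
We fix an integer $\ell\ge1$, and then $u_0>0$, such that
\begin{equation}\label{2.1}
9\ell^2\,e^{-\ell/(4K)}\le\frac12,\qquad u_0=\frac{1}{36\cdot2^d\,\ell}\,.
\end{equation}
Let $N\ge\ell$, and set $k=\lfloor N/\ell\rfloor$ and
$n=\lceil\gamma N^{2d}\rceil$. We identify $F$ with the subset
$\{0,\dots,N-1\}\times\Z$ of $\Z^2$, and measure distances in $\Z^2$. Sites of
$F$ that are neighbors in $\Z^2$ are also neighbors in $E$. For $x\in F$, the
square $B(x)=\{y\in F;\ |y-x|_\infty\le\ell\}$ has at most
$(2\ell+1)^2\le9\ell^2$ sites.

Let $\cA$ be the collection of the sets $B(x_0)\cup\dots\cup B(x_{k-1})$, where
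$x_0\in F$ has height in $(-n,n)$ and $x_j\in B(x_{j-1})$ for $1\le j<k$. Then
\begin{equation}\label{2.2}
|\cA|\le2nN\,(9\ell^2)^k,\qquad\text{and}\qquad
|A|\le9\ell^2k\quad\text{for }A\in\cA .
\end{equation}

Assume that $T_N<n$. For large $M$, no nearest neighbor path that avoids
$X_{[0,n-1]}$ joins the bottom and the top of the rectangle
$\{0,\dots,N-1\}\times\{-M,\dots,M\}$. By \eqref{1.11}, the set
$F\cap X_{[0,n-1]}$ contains a self-avoiding $\star$-path $y_0,y_1,\dots$ from
the left to the right side. This path has at least $N\ge k\ell$ sites, and the
height of $y_0$ lies in $(-n,n)$. The choice $x_j=y_{j\ell}$, $0\le j<k$,
defines a set $A\in\cA$ which contains the distinct sites
$y_0,\dots,y_{k\ell-1}$. We have shown that
\begin{equation}\label{2.3}
\{T_N<n\}\subseteq\bigcup_{A\in\cA}\big\{|A\cap X_{[0,n-1]}|\ge k\ell\big\}.
\end{equation}

By \eqref{2.1} and \eqref{2.2}, every $A\in\cA$ satisfies
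$2^{d+1}u_0|A|\le k\ell/2$. Applying Proposition \ref{prop} with $s=k\ell$ and
$u=u_0$, and summing over $\cA$, we find
\begin{equation}\label{2.4}
P_0\big[T_N<n,\ L_n^*\le u_0N^d\big]
\le4nN\,\big(9\ell^2e^{-\ell/(4K)}\big)^k\le4nN\,2^{-\lfloor N/\ell\rfloor}.
\end{equation}
This tends to $0$ as $N\to\infty$, since $n$ grows polynomially in $N$. On the
other hand, Lemma \ref{lem} with $m=\lfloor u_0N^d/(4d+4)\rfloor$ and
$R=\lceil\gamma^{1/3}N^d\rceil$ gives
\begin{equation}\label{2.5}
\limsup_N\ P_0\big[L_n^*>u_0N^d\big]\le\Big(1+\frac{4d+4}{u_0}\Big)\gamma^{1/3}.
\end{equation}
Since $\{T_N<\gamma N^{2d}\}=\{T_N<n\}$, the claim \eqref{0.5} follows from
\eqref{2.4} and \eqref{2.5}.
\end{proof}

\begin{remark}
The assumption $d\ge4$ was used only to make the integral \eqref{1.3} finite. It
expresses the transience of the $d-1$ coordinates transversal to $F$. For
$d=2,3$ the function $h$ of \eqref{1.6} is not bounded uniformly in $N$ and $A$,
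and the above proof does not apply. In these two dimensions, which lie outside
the scope of \eqref{0.4}, we refer to \cite{Sz09b} for \eqref{0.3}.
\end{remark}

\end{document}
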